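\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DP}{{\rm DP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Degree bounds for semi-invariants\\ of mixed representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopatin and Zubkov found an infinite spanning set for the semi-invariants of mixed representations of a quiver. We give an explicit degree bound for the members of this set that are needed as generators, in arbitrary characteristic, and extend it to products of classical groups. For a fixed ordinary acyclic quiver with $l$ vertices, the exponent of the dimension in the known bound drops from $4l+2$ to $l+3$, and in general it cannot be less than $l$. For $m$ matrices of size $n$ the bound is $O(mn^3\log n)$. In every fixed positive characteristic we construct an indecomposable invariant whose degree has order $mn^3$.
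\end{abstract}

\section{Introduction}

The invariant theory of quivers began with the quiver that has one vertex and $m$ loops, for which $GL(n)$ conjugates $m$ matrices of size $n$. In characteristic zero the invariants are generated by traces of products~\cite{Procesi}. Over an arbitrary infinite field one needs all coefficients of the characteristic polynomials of products~\cite{Donkin}. If special linear groups act at the vertices of a quiver, the invariants are called {\it semi-invariants}. They are spanned by coefficients of determinants of block matrices~\cite{DW,DZ,SV}.

In a {\it mixed representation}, a notion due to Zubkov~\cite{Zubkov}, one vertex may carry the dual of the space at another vertex, so that an arrow may stand for a bilinear form. Lopatin and Zubkov~\cite{LZ} proved that the semi-invariants of mixed representations are spanned by partial linearizations of a function $\DP$, which combines a determinant with two pfaffians. From this Lopatin~\cite{Lopatin} derived generators for products of arbitrary classical groups. These systems are infinite, and the theorems do not say which of their members suffice.

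For ordinary quivers this question has a long history. In characteristic zero, matrix invariants are generated in degree at most $n^2$ by Razmyslov's theorem~\cite{Razmyslov}, recently improved to $n^2-2$ for $n\geq3$~\cite{Goel}. In characteristic $0<p\leq n$, generators of degree at least $m$ are needed~\cite{DKZ}. Derksen and Makam~\cite{DM1,DM2,DM3} obtained polynomial bounds in every characteristic. Their bound for matrix invariants is $(m+1)n^4$. For semi-invariants of a fixed acyclic quiver with $l$ vertices and total dimension $n$ it is $O(n^{4l+2})$. Domokos~\cite{Domokos} deduced that an $m$-generated algebra with the identity $x^n=0$ is nilpotent of degree at most $(m+2)n^4$. The lower bounds for this degree known to us are Kuzmin's $n(n+1)/2$ (see~\cite{Domokos}) and bounds linear in $m$. We know of no polynomial bound for semi-invariants of general mixed representations.

The main result of this paper, Theorem~\ref{main}, is an explicit degree bound for every mixed quiver, with or without oriented cycles, and every product of classical groups. As in~\cite{Lopatin}, orthogonal groups are excluded in characteristic two. The bound turns the spanning set of~\cite{LZ} into a finite generating system (Corollary~\ref{corDP}). It also replaces $O(n^{4l+2})$ by $O(n^{l+3})$, and $(m+1)n^4$ by $2mn^3(\log_2n+2)$. Theorem~\ref{lower} shows that little room is left: the exponent $l+3$ cannot be made smaller than $l$, and in each fixed positive characteristic the bound for matrices is sharp up to a factor $O(\log n)$. The nilpotency degree is determined with the same accuracy.

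Section~\ref{prelim} introduces the double of a mixed representation and a stability condition on it. Section~\ref{blocks} gives a criterion for a space of block matrices to contain an invertible one.

In Section~\ref{reduction} the problem is reduced to the null cone. As in~\cite{DM3}, we rely on a theorem of Hashimoto. We combine it with the Brian\c{c}on--Skoda theorem, which gives a bound linear in the degree of the equations of the null cone. Derksen's bound~\cite{Derksen}, on which~\cite{DM2} is based, is quadratic in that degree.

The theorems are formulated in Section~\ref{results} and proved in Sections~\ref{proofmain} and~\ref{prooflower}. In Section~\ref{example} we apply them to several bilinear forms.

\section{Preliminaries}\label{prelim}

\subsection{Notations and remarks}

Let $K$ be an infinite field of characteristic $p\geq0$. The algebras of invariants below commute with extension of $K$, so in the proofs $K$ is algebraically closed.

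For a graded algebra $A=K\oplus A_+$, let $\beta(A)$ be the least number such that $A$ is generated in degrees at most $\beta(A)$. A homogeneous element of $A_+$ is {\it indecomposable} if it does not lie in $A_+^2$; its degree is then at most $\beta(A)$. The {\it null cone} of a representation is the common zero set of the homogeneous invariants of positive degree. For a square matrix $X$ we write $\det(1+tX)=\sum_j\sigma_j(X)t^j$. The length of a word $w$ is $|w|$.

\subsection{The space of mixed representations}

Let $V_1,\ldots,V_l$ be vector spaces of positive dimensions $n_1,\ldots,n_l$. Let $G=G_1\times\cdots\times G_l$, where $G_i$ is one of
$$GL(V_i),\quad SL(V_i),\quad Sp(V_i),\quad O(V_i),\quad SO(V_i).$$
We assume $p\neq2$ if an orthogonal or special orthogonal group occurs. In the first two cases let $i^*$ be a new symbol, with $i^{**}=i$. In the other three put $i^*=i$. Set $W_i=V_i$ and $W_{i^*}=V_i^*$, identifying the two by the invariant form when $i^*=i$. For every symbol $v$ we obtain an invariant perfect pairing $W_v\times W_{v^*}\to K$, and $\langle x,y\rangle=\pm\langle y,x\rangle$.

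Let $\Q$ be a finite quiver whose vertices are these symbols. An arrow $a$ has tail $a''$ and head $a'$. The group $G$ acts on the {\it space of mixed representations}
$$\R=\bigoplus_a\Hom(W_{a''},W_{a'}).$$
If all $G_i$ are special linear, then $K[\R]^G$ is the algebra of semi-invariants of~\cite{LZ}, and the index $i$ runs over the orbits of the involution used there. If all $G_i$ are general or special linear and no arrow meets a vertex $i^*$, we speak of an {\it ordinary} quiver with $l$ vertices.

Put $I=\{i\mid G_i=SL(V_i)\}$. Let $\widetilde G$ be obtained from $G$ by replacing $SL(V_i)$ with $GL(V_i)$ for $i\in I$. A polynomial $f$ has {\it weight} $\theta\in\ZZ^I$ if
$$f(g\cdot H)=\prod_{i\in I}\det(g_i)^{\theta_i}\,f(H)\qquad(g\in\widetilde G,\ H\in\R).$$
Since $\widetilde G/G$ is a torus, each homogeneous component of $K[\R]^G$ is spanned by polynomials that have a weight.

\subsection{The double and its subrepresentations}

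\begin{defi}
The {\it double} $\wh\Q$ is obtained from $\Q$ by adding, for each arrow $a:u\to v$, an arrow $a^*:v^*\to u^*$. For $H\in\R$, the representation $\wh H$ of $\wh\Q$ assigns $H_a$ to $a$ and the adjoint of $H_a$ to $a^*$. We write $\wh H_\pi$ for the composition along a path $\pi$. We call $\wh H$ {\it nilpotent} if $\wh H_\pi=0$ for all sufficiently long paths.
\end{defi}

Every path $\pi$ has a reversed path $\pi^*$ of the same length, and $\langle\wh H_\pi x,y\rangle=\pm\langle x,\wh H_{\pi^*}y\rangle$. So, if $M$ is a subrepresentation of $\wh H$, the spaces $(M^\perp)_v=(M_{v^*})^\perp$ form a subrepresentation $M^\perp$, and $M^{\perp\perp}=M$. We call $M$ {\it isotropic} if $M\subseteq M^\perp$. Define $\delta(M)\in\ZZ^I$ and, for $\theta\in\mathbb R^I$, the number $\theta(M)$ by
$$\delta_i(M)=\dim M_i-\dim M_{i^*},\qquad\theta(M)=\sum_{i\in I}\theta_i\delta_i(M).$$

\begin{lemma}\label{delta}
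For subrepresentations $M,M'$ of $\wh H$ we have
$$\delta(M+M')+\delta(M\cap M')=\delta(M)+\delta(M'),\qquad\delta(M)=\delta(M^\perp)=\delta(M\cap M^\perp).$$
Moreover, $M\cap M^\perp$ is isotropic.
\end{lemma}
\begin{proof}
The first equality and $\delta(M)=\delta(M^\perp)$ follow by counting dimensions. Since $(M\cap M^\perp)^\perp=M+M^\perp$, the intersection is isotropic and $\delta(M+M^\perp)=\delta(M\cap M^\perp)$. Now apply the first equality with $M'=M^\perp$.
\end{proof}

The next lemma adapts one direction of King's criterion~\cite{King}. The passage from $M$ to $M\cap M^\perp$ is a standard device in the theory of orthogonal and symplectic bundles.

\begin{lemma}\label{king}
Let $f$ be homogeneous of positive degree and of weight $\theta$, and let $f(H)\neq0$. Then
\begin{enumerate}
\item[a)] $\theta(M)\geq0$ for every subrepresentation $M$ of $\wh H$;
\item[b)] if $\wh H$ is nilpotent, then $\theta\neq0$.
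\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be an isotropic subrepresentation. Choose decompositions $V_i=N_i\oplus B_i\oplus C_i$ with $N_i\oplus B_i=(N^\perp)_i$. If $i^*=i$, take $C_i$ totally isotropic and $B_i=(N_i\oplus C_i)^\perp$. Let $g_i(t)$ act on the three summands as $t$, $1$, $t^{-1}$. This defines a one-parameter subgroup $g(t)$ of $\widetilde G$, and $\det g_i(t)=t^{\delta_i(N)}$ for $i\in I$.

On every $W_v$ the eigenspace for $t$ is $N_v$, and the eigenspaces for $t$ and $1$ add up to $(N^\perp)_v$. The arrows preserve these subspaces. Hence $H^0=\lim_{t\to0}g(t)\cdot H$ exists, and
\begin{equation}\label{limit}
\wh{H^0}\simeq N\oplus N^\perp/N\oplus\wh H/N^\perp,\qquad f(g(t)\cdot H)=t^{\theta(N)}f(H).
\end{equation}

a) The existence of the limit gives $\theta(N)\geq0$. Take $N=M\cap M^\perp$ and use Lemma~\ref{delta}.

b) Suppose $\theta=0$. Among the points with $f(H)\neq0$ and $\wh H$ nilpotent, choose one for which the largest length $e$ of a path with $\wh H_\pi\neq0$ is minimal. We have $e\geq1$, because $f(0)=0$. Let $N$ be the sum of the images of all paths of length $e$. All arrows annihilate $N$, so it is a subrepresentation. It is isotropic because paths of length $2e$ act as zero. Paths of length $e$ map $\wh H$ into $N$ and annihilate $N$, so they act as zero on the three summands in~\eqref{limit}. But $f(H^0)=f(H)\neq0$, which contradicts the minimality of $e$.
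\end{proof}

\section{Invertible block matrices}\label{blocks}

Consider finite families of finite-dimensional spaces $E_u$ $(u\in S)$ and $F_v$ $(v\in T)$, subspaces $L_{vu}\subseteq\Hom(E_u,F_v)$, and positive integers $r_u,s_v$. For $k\geq1$ put
$$L(k)=\bigoplus_{u,v}L_{vu}\otimes\Hom(K^{kr_u},K^{ks_v}).$$
Its elements are maps from $\bigoplus_uE_u\otimes K^{kr_u}$ to $\bigoplus_vF_v\otimes K^{ks_v}$. For a family $U$ of subspaces $U_u\subseteq E_u$ put
$$(LU)_v=\sum_uL_{vu}U_u,\qquad\varepsilon(U)=\sum_vs_v\dim(LU)_v-\sum_ur_u\dim U_u.$$

Part a) of the following lemma is a dimension count of the kind used for quivers in~\cite{BDFHMT}, and earlier by Esteves and Popa for vector bundles. Part b) uses this consequence of a theorem of Iwamasa~\cite{Iwamasa}: {\it if a space $L$ of square matrices is spanned by matrices of rank at most $r$, and $L\otimes K^{j\times j}$ contains an invertible matrix for some $j$, then $L\otimes K^{k\times k}$ contains one for every positive $k\geq r$.}

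\begin{lemma}\label{blowup}
Assume that $\sum_ur_u\dim E_u=\sum_vs_v\dim F_v$ and that $\varepsilon(U)\geq0$ for all $U$. Then $L(k)$ contains an isomorphism in each of the following cases:
$$\text{\rm a) }\ k\geq\tfrac14\sum_u(\dim E_u)^2;\qquad\qquad\text{\rm b) }\ k\geq\max_u\dim E_u.$$
\end{lemma}
\begin{proof}
a) We use induction on $\sum_u\dim E_u$. Suppose first that $\varepsilon(U)=0$ for some $U$ other than $0$ and $E=(E_u)$. The data induced on $(U,LU)$ and on $(E/U,F/LU)$ satisfy the hypotheses. The elements of $L(k)$ are block triangular, and $L(k)$ maps onto each of the two induced spaces of diagonal blocks. By induction, a generic element has both diagonal blocks invertible.

Now suppose that $\varepsilon(U)\geq1$ for all $U\neq0,E$. The {\it support} of a vector $x=(x_u)$ is the smallest family $U$ with $x_u\in U_u\otimes K^{kr_u}$ for all $u$. Each $x_u$ is a sum $\sum_jz_j\otimes y_j$, where the $z_j$ form a basis of $U_u$ and the $y_j$ are linearly independent. Therefore
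$$L(k)x=\bigoplus_v(LU)_v\otimes K^{ks_v},$$
and annihilating $x$ imposes $k\sum_vs_v\dim(LU)_v$ independent linear conditions on an element of $L(k)$.

Divide the lines $Kx$ into finitely many constructible sets according to the numbers $e_u=\dim U_u$ and $\varepsilon=\varepsilon(U)$. Such a set has dimension at most
$$\sum_ue_u(\dim E_u-e_u)+k\sum_ur_ue_u-1.$$
So the elements of $L(k)$ that annihilate some line of this set form a subset of codimension at least
$$k\varepsilon+1-\sum_ue_u(\dim E_u-e_u).$$
If $U=E$, the last sum is zero. Otherwise it is at most $k$, and $\varepsilon\geq1$. In both cases the codimension is positive. Thus a generic element of $L(k)$ is injective, hence bijective.

b) We have $L(k)=L(1)\otimes K^{k\times k}$. The space $L(1)$ is spanned by tensor products of elements of the $L_{vu}$ with matrix units, and these have rank at most $\max_u\dim E_u$. Apply a) and Iwamasa's theorem.
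\end{proof}

\section{Reduction to the null cone}\label{reduction}

A bar denotes the integral closure of an ideal. We use two forms of the Brian\c{c}on--Skoda theorem. Let $J$ be an ideal generated by $d\geq1$ elements in a Noetherian domain. If the domain is regular, then $\overline{J^d}\subseteq J$~\cite{LS}. If it has positive characteristic, then $\overline{J^d}$ lies in the tight closure of $J$~\cite{HH}.

We also use Hashimoto's theorem~\cite{Hashimoto}: {\it if $p>0$, and the coordinate algebra of a representation of a connected reductive group has a good filtration, then its algebra of invariants is strongly $F$-regular.} The membership $f\in J$ in the proof below is, in substance, a degree bound for tight closure due to Smith~\cite{Smith}.

\begin{prop}\label{skoda}
Let $d$ be the Krull dimension of $A=K[\R]^G$. If the null cone is the zero set of the homogeneous invariants of positive degree at most $\gamma$, then $\beta(A)\leq d\gamma$.
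\end{prop}
\begin{proof}
We first show that $A$ is strongly $F$-regular when $p>0$. The algebra $K[\R]$ is a tensor product of symmetric algebras $S(W_u\otimes W_v)$. By the Cauchy filtration and the tensor product theorem, it has a good filtration for $\prod_iGL(V_i)$; see the proof in~\cite[Section~4]{DM3}. Good filtrations survive restriction from $GL(V)$ to $SL(V)$, to $Sp(V)$ and, for $p\neq2$, to $SO(V)$ (see~\cite{Kallen}). So Hashimoto's theorem applies to the identity component $G^\circ$. The index of $G^\circ$ is invertible in $K$. Hence $A$ is a direct summand of $K[\R]^{G^\circ}$ and is strongly $F$-regular. In particular, all ideals of its localizations are tightly closed.

Now let $p$ be arbitrary. We may assume $d\geq1$. Let $A'$ be the subalgebra and $J$ the ideal of $A$ generated by the homogeneous invariants of positive degree at most $\gamma$. The quotient map $\R\to\operatorname{Spec}A$ is surjective, so $J$ is $A_+$-primary, and $A$ is a finite $A'$-module.

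Let $f\in A$ be homogeneous of degree $D>d\gamma$. It satisfies an equation
$$f^e+a_1f^{e-1}+\cdots+a_e=0,$$
where $a_j\in A'$ is homogeneous of degree $jD$. A product of generators of $A'$ of this degree has at least $jd$ factors. Thus $a_j\in J^{jd}$, and $f\in\overline{J^d}$.

Let $B$ be the localization of $A$ at $A_+$. It has dimension $d$ and infinite residue field, so $JB$ has a reduction $J_0$ generated by $d$ elements. Then $f\in\overline{J_0^d}$. If $p>0$, it follows that $f$ lies in the tight closure of $J_0$, which equals $J_0$. If $p=0$, then $f$ lies in the extension of $J_0$ to the regular ring $K[\R]\otimes_AB$, and the Reynolds operator again gives $f\in J_0$.

Since $J$ is $A_+$-primary, $f\in JB\cap A=J$. The generators of $J$ have degree less than $D$, so $f\in A_+^2$.
\end{proof}

\section{Degrees of generators}\label{results}

\subsection{Notations}

We attach the following numbers to $\Q$ and $G$:
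\begin{itemize}
\item $d\leq\dim\R$ is the Krull dimension of $K[\R]^G$;
\item $\nu$ is the maximum of $\sum_{v\in C}\dim W_v$ over the connected components $C$ of $\wh\Q$;
\item $\lambda$ is the largest length of a path in $\wh\Q$ among the paths of length less than $\nu$;
\item $\kappa=\max_{i\in I}n_i$ and $P=\prod_{i\in I}n_i$.
\end{itemize}
Finally, put
$$\gamma_1=2\nu(\log_2\nu+2),\qquad\gamma_2=\#I\cdot\lambda\,\kappa\,P,$$
with the conventions that $\gamma_1=0$ if $\wh\Q$ has no oriented cycles, and $\gamma_2=0$ if $I$ is empty.

\subsection{Formulation of the Theorem}

\begin{theo}\label{main}
The null cone of $\R$ is the zero set of the homogeneous invariants of positive degree at most $\max(\gamma_1,\gamma_2)$, and
$$\beta(K[\R]^G)\leq d\cdot\max(\gamma_1,\gamma_2).$$
\end{theo}

Let $n=n_1+\cdots+n_l$. Then $\nu\leq2n$, so for a fixed mixed quiver the bound is $O(n^{l+4})$. For semi-invariants of an ordinary acyclic quiver we have $\lambda<l$ and $P\leq(n/l)^l$, so the bound is at most $d\,l^2n\,(n/l)^l$. In this case Derksen and Makam~\cite[Section~1.4]{DM3} bound the size of the weights of generators by
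$$\frac{3\,d\,l^2n^{4l}}{128\,(l-1)^{4l-4}},$$
and that size differs from the degree by a factor of at most $l$.

Recall the main theorem of~\cite[Section~5.2]{LZ}. It concerns {\it zigzag-quivers}, in which every $G_i$ is special linear and one vertex of each pair $i,i^*$ is a source while the other is a sink. It states that the semi-invariants are spanned by the polynomials $\DP^{A,B}_{\underline t,\underline r,\underline s}$ for admissible quintuples $(\underline t,\underline r,\underline s,A,B)$. Such a polynomial is homogeneous of degree $t+r+s$, the sum of all entries of $\underline t,\underline r,\underline s$. The semi-invariants of an arbitrary mixed quiver are spanned by the images of these polynomials under an explicit substitution $\Phi$~\cite[Section~4]{LZ}, and the images are again homogeneous.

\begin{cor}\label{corDP}
The algebra of semi-invariants of a zigzag-quiver is generated by the finitely many $\DP^{A,B}_{\underline t,\underline r,\underline s}$ with
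$$t+r+s\leq d\cdot l\cdot\max_in_i\cdot n_1\cdots n_l.$$
For an arbitrary mixed quiver it is generated by the $\Phi(\DP^{A,B}_{\underline t,\underline r,\underline s})$ of degree at most $d\max(\gamma_1,\gamma_2)$.
\end{cor}
\begin{proof}
In the double of a zigzag-quiver every arrow goes from a source to a sink. Hence $\gamma_1=0$ and $\lambda\leq1$. Apply Theorem~\ref{main}.
\end{proof}

\subsection{Particular case of several matrices}

Let $\beta_G(n,m)$ be the number $\beta$ for the invariants of $m$ matrices of size $n$ under conjugation by $G$. Let $C(n,m)$ be the least $c$ such that all products of $c$ elements vanish in every $m$-generated associative $K$-algebra with the identity $x^n=0$.

\begin{cor}\label{cormat}
For each of the five classical groups, $\beta_G(n,m)\leq2mn^3(\log_2n+2)$. If $p>0$, then $C(n,m)\leq2(m+1)n^3(\log_2n+2)$.
\end{cor}
\begin{proof}
The groups $SL(n)$ and $GL(n)$ have the same invariants here, so we may assume that $I$ is empty. We have $\nu=n$ and $d\leq mn^2$, and Theorem~\ref{main} gives the first claim. The second follows from the inequality $C(n,m)\leq\beta_{GL}(n,m+1)$ of Domokos~\cite{Domokos}.
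\end{proof}

\subsection{Sharpness}

\begin{theo}\label{lower}
a) For every $l\geq2$ there is a zigzag-quiver with $l$ groups and $2(l-1)$ arrows that has the following property in any characteristic. For all $s\geq1$, its semi-invariants in dimensions $(s,2s+1,\ldots,2s+1,s+1)$ satisfy
$$(l-1)s^l\leq\beta(K[\R]^G)\leq2l^2(2s+1)^{l+3}.$$

b) Let $p>0$, $n\geq3p$ and $m\geq2$. There is a word $w$ in $m$ letters with
$$|w|>\frac{(m-1)\,n^3}{250\,p^2}$$
such that $\tr(w)$ is an indecomposable $GL(n)$-invariant, and $w$ is non-zero in some $m$-generated algebra with the identity $x^n=0$. Hence $\beta_{GL}(n,m)$ and $C(n,m)$ are at least $|w|$. So is $\beta_G(n',m)$ when $G$ is symplectic, orthogonal or special orthogonal and $n'\in\{2n,2n+1\}$.
\end{theo}

\begin{remark}
Corollary~\ref{cormat} is of interest only for $p>0$, in view of~\cite{Razmyslov}. The logarithm comes solely from the bound on the length of matrix algebras used in Lemma~\ref{cycles}; see~\cite{Sprung} for a refinement of that bound. Paz's conjecture, which asserts a linear bound, would remove it.
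\end{remark}

\begin{remark}
We do not improve the bound $mn^4$ of~\cite{DM3} for the left-right action on $m$ square matrices. There the weight in Lemma~\ref{ray} is $\pm(1,-1)$, and our proof gives the same order.
\end{remark}

\begin{remark}
The preprint~\cite{Iwamasa} enters only through Lemma~\ref{blowup}\,b). If part a) is used instead, Theorem~\ref{main} holds with $\kappa$ replaced by $\lceil\frac14\sum_{i\in I}n_i^2\rceil$. Corollary~\ref{cormat} and all the lower bounds are unaffected.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Fix a point $H$ outside the null cone. We look for a homogeneous invariant of small positive degree that does not vanish at $H$.

Shitov~\cite[Theorem~3]{Shitov} proved that the unital algebra generated by any set of $e\times e$ matrices is spanned by the words of length at most $2e\log_2e+4e-4$. Length bounds were applied to separating invariants in~\cite{DM4}, at the cost of an extra factor $n$ in positive characteristic. For the null cone this factor can be avoided.

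\begin{lemma}\label{cycles}
If $\wh H$ is not nilpotent, then some homogeneous invariant of positive degree at most $\gamma_1$ does not vanish at $H$.
\end{lemma}
\begin{proof}
The double has an oriented cycle, and $\wh H$ is not nilpotent on some connected component. Let $W$ be the direct sum of the spaces at the vertices of this component, so that $\dim W\leq\nu$. Extending the maps of $\wh H$ by zero, we make $W$ a module over the free algebra on the arrows. Let $S_1,\ldots,S_t$ be the distinct composition factors on which some arrow acts non-trivially, and let $m_1,\ldots,m_t$ be their multiplicities. We have $t\geq1$.

Let $q$ be the largest power of $p$ dividing all $m_j$, with $q=1$ if $p=0$. Put $W'=\bigoplus_jS_j^{\oplus m_j/q}$ and $e=\dim W'\leq\nu/q$. The image of the free algebra in $\End(W')$ is $\prod_j\End(S_j)$. The non-empty words span an ideal of this image with non-zero projection to each factor, so they span all of it. By Shitov's theorem, the non-empty words of length at most $2e\log_2e+4e$ already span it.

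Some $m_j/q$ is non-zero in $K$, so the trace on $W'$ is a non-zero functional on the image. Hence one of these words $w$ has $\tr(w|W')\neq0$. Now
$$\det(1+x\,w|W)=\det(1+x\,w|W')^q=1+\tr(w|W')^qx^q+\cdots.$$
Thus $\sigma_q(w|W)\neq0$. As a function of $H$ this is a $G$-invariant, because $G$ conjugates the operators on $W$. Its degree is $q|w|\leq\gamma_1$.
\end{proof}

For ordinary acyclic quivers, the idea of passing to an extremal weight and estimating it by minors comes from~\cite{DM2}. The double has twice as many vertices as there are groups. We use isotropic subrepresentations so that only one dimension per group enters the estimate.

\begin{lemma}\label{ray}
If $\wh H$ is nilpotent, then there is a non-zero $\theta\in\ZZ^I$ such that $\theta(M)\geq0$ for all subrepresentations $M$ of $\wh H$, and $|\theta_i|n_i\leq P$ for all $i\in I$.
\end{lemma}
\begin{proof}
The inequalities $\theta(M)\geq0$ define a rational polyhedral cone in $\mathbb R^I$. It is non-zero by Lemma~\ref{king}. The nilpotent representation $\wh H$ has a composition series with one-dimensional factors, and every vertex occurs among them. So the vectors $\delta(M)$ span $\mathbb R^I$, and the cone contains no line.

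Let $\theta$ be the primitive integral vector on an extremal ray. Call $M$ {\it tight} if $\theta(M)=0$. By extremality, the vectors $\delta(M)$ for tight $M$ span the hyperplane orthogonal to $\theta$. By Lemma~\ref{delta}, tight subrepresentations are closed under sums, intersections and $\perp$.

Choose a maximal chain $0=N^0\subset N^1\subset\cdots\subset N^t$ of tight isotropic subrepresentations. Let $\Lambda$ be the real span of the vectors $\delta(N^j)$. We claim that $\delta(M)\in\Lambda$ for every tight $M$. Consider the chain
$$N^0\subset\cdots\subset N^t\subseteq(N^t)^\perp\subset\cdots\subset(N^0)^\perp=\wh H.$$
For consecutive members $C\subseteq C'$, the subrepresentation $D=(M\cap C')+C$ is tight, lies between them, and satisfies
$$\delta(D)-\delta(C)=\delta(M\cap C')-\delta(M\cap C).$$
The right-hand sides add up to $\delta(M)$, and $\delta(C)\in\Lambda$. So it suffices to check that $\delta(D)\in\Lambda$. There are three cases.
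\begin{itemize}
\item If $N^{j-1}\subseteq D\subseteq N^j$, then $D$ is isotropic, so it equals $N^{j-1}$ or $N^j$.
\item If $(N^j)^\perp\subseteq D\subseteq(N^{j-1})^\perp$, the first case applies to $D^\perp$, and $\delta(D)=\delta(D^\perp)$.
\item If $N^t\subseteq D\subseteq(N^t)^\perp$, then $D\cap D^\perp$ is tight, isotropic and contains $N^t$. It therefore equals $N^t$, and $\delta(D)=\delta(N^t)$.
\end{itemize}
This proves the claim, so $\Lambda$ is the hyperplane orthogonal to $\theta$.

Choose a basis of $\Lambda$ among the differences $\delta(N^j)-\delta(N^{j-1})$, and write it as the rows of an integral matrix with $\#I-1$ rows. Since $N^t$ is isotropic, the absolute values of the entries in column $i$ add up to at most
$$\dim N^t_i+\dim N^t_{i^*}\leq n_i.$$
Hence the minor that omits column $i$ has absolute value at most $P/n_i$. The vector of signed maximal minors is non-zero and orthogonal to $\Lambda$, so it is an integral multiple of $\theta$. Therefore $|\theta_i|\leq P/n_i$.
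\end{proof}

\begin{lemma}\label{nilpotent}
If $\wh H$ is nilpotent, then some homogeneous invariant of positive degree at most $\gamma_2$ does not vanish at $H$.
\end{lemma}
\begin{proof}
Take $\theta$ from Lemma~\ref{ray}. For $i\in I$ put $\wh\theta(i)=\theta_i$ and $\wh\theta(i^*)=-\theta_i$, and let $\wh\theta$ be zero at the other vertices. Then $\theta(M)=\sum_v\wh\theta(v)\dim M_v$. Let $S$ and $T$ be the sets of vertices where $\wh\theta$ is negative and positive, respectively. For $u\in S$ and $v\in T$ put
$$E_u=W_u,\qquad F_v=W_v,\qquad r_u=-\wh\theta(u),\qquad s_v=\wh\theta(v),$$
and let $L_{vu}$ be the span of the maps $\wh H_\pi$ for paths $\pi$ from $u$ to $v$. These paths have positive length. Since $\wh H$ is nilpotent, those of length at least $\nu$ act as zero, so the paths of length at most $\lambda$ suffice.

Both $\sum_ur_u\dim E_u$ and $\sum_vs_v\dim F_v$ equal
$$h=\sum_{i\in I}|\theta_i|n_i,\qquad\text{and}\qquad0<h\leq\#I\cdot P.$$
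A family $U$ generates a subrepresentation $M$ with $M_u\supseteq U_u$ for $u\in S$ and $M_v=(LU)_v$ for $v\in T$. Hence $\varepsilon(U)\geq\theta(M)\geq0$.

By Lemma~\ref{blowup}\,b) with $k=\kappa$, there are constant matrices $A_\pi$, indexed by the paths of length at most $\lambda$ from $S$ to $T$, such that the block matrix $\sum_\pi\wh H_\pi\otimes A_\pi$ of size $\kappa h$ is invertible. For $Y\in\R$ define
$$f(Y)=\det\Big(\sum_\pi\wh Y_\pi\otimes A_\pi\Big).$$
The groups acting at the vertices of $S\cup T$ are special linear. So an element of $G$ multiplies the matrix on both sides by matrices of determinant $1$, and $f$ is invariant. We have $f(0)=0$, $f(H)\neq0$ and $\deg f\leq\lambda\kappa h\leq\gamma_2$. A suitable homogeneous component of $f$ is the required invariant.
\end{proof}

Lemmas~\ref{cycles} and~\ref{nilpotent} give the first statement of Theorem~\ref{main}. The second follows from Proposition~\ref{skoda}.

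\section{Proof of Theorem~\ref{lower}}\label{prooflower}

\subsection{Semi-invariants}

We use the quiver with which Derksen and Makam~\cite{DM2} showed exponential growth in $l$, but with other dimensions. It has vertices $1,\ldots,l$, and two arrows between $i$ and $i+1$ directed from the odd vertex to the even one. Together with the isolated vertices $i^*$ it is a zigzag-quiver. The upper bound in part a) follows from Corollary~\ref{corDP} and $d\leq2(l-1)(2s+1)^2$.

Let $B_j$ be the $j$-dimensional space of forms of degree $j-1$ in $x,y$. For $1\leq i<l$ define a representation $H^i$ supported on the vertices $i,i+1$. For odd $i$ it consists of the two maps $B_s\to B_{s+1}$ given by multiplication by $x$ and $y$. For even $i$ it consists of their transposes. In both cases it has dimension $s$ at $i$ and $s+1$ at $i+1$. Put
$$H=\bigoplus_iH^i,\qquad t_i=s^{i-1}(s+1)^{l-i},\qquad\text{so that}\quad st_i=(s+1)t_{i+1}.$$

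If $U\subseteq B_s$ has dimension $e>0$, then $\dim(xU+yU)\geq e+1$, and $t_{i+1}(e+1)\geq t_ie$ because $e\leq s$. So Lemma~\ref{blowup}\,a) applies to $B_s\to B_{s+1}$ with multiplicities $t_i,t_{i+1}$. Take one large $k$ for all $i$, and transpose the resulting matrices for even $i$. We obtain matrices $A_a$ such that
$$\sum_aH_a\otimes A_a:\ \bigoplus_{i\text{ odd}}V_i\otimes K^{kt_i}\longrightarrow\bigoplus_{i\text{ even}}V_i\otimes K^{kt_i}$$
is a direct sum of isomorphisms, one for each $H^i$. Its determinant is a semi-invariant of positive degree, so $H$ is not in the null cone.

Consequently there is a homogeneous semi-invariant $f$ of positive degree at most $\beta(K[\R]^G)$ that has a weight $\theta$ and satisfies $f(H)\neq0$. A scalar acting on the summand $H^i$ alone fixes $H$. This gives $s\theta_i+(s+1)\theta_{i+1}=0$ for all $i<l$. Since $t_1$ and $t_l$ are coprime, $\theta_i=(-1)^ict_i$ for an integer $c$. A scalar acting at all even vertices multiplies every arrow by that scalar, so
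$$\deg f=\sum_{i\text{ even}}\theta_in_i=c\sum_{i=1}^{l-1}st_i.$$
Thus $c\geq1$ and $\deg f\geq(l-1)s^l$. This proves part a).

\subsection{Matrices}

Let $s\geq1$ be the largest integer with $p(2s+1)\leq n$. Then $n<p(2s+3)\leq5ps$. We construct matrices over a truncated polynomial ring, and a long word whose value on them is a product of all the variables.

\begin{constr}
Let $B$ be the commutative $K$-algebra with generators
$$y_{kab}\qquad(1\leq k\leq m-1,\quad0\leq a\leq s,\quad0\leq b\leq s-1)$$
and relations $y_{kab}^p=0$. Every element of its maximal ideal $\mathfrak n$ has $p$-th power zero. Write $y=y_{100}$.

Consider the free $B$-module with basis $f_{s-1},\ldots,f_0,e_0,\ldots,e_s$. Define operators $N,Y_1,\ldots,Y_{m-1}$, acting on the right, by
$$e_aN=e_{a+1},\qquad f_bN=f_{b-1},\qquad\text{where }e_{s+1}=f_{-1}=0,$$
$$e_aY_k=\sum_by_{kab}f_b,\qquad f_0Y_k=e_0,\qquad f_bY_k=0\quad(b>0).$$
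Put $w_{kab}=N^aY_kN^bY_k$. Let $w$ be a product in which $w_{100}$ occurs once and every other $w_{kab}$ occurs $p-1$ times, and whose first factor has $a=s$.
\end{constr}

Summing the lengths $a+b+2$, we find
\begin{align*}
|w|&=\tfrac12(p-1)(m-1)s(s+1)(2s+3)-2(p-2)\\
&>(p-1)(m-1)s^3>\frac{(m-1)n^3}{250\,p^2}.
\end{align*}

\begin{lemma}\label{word}
a) The word $w$ annihilates all basis vectors except $e_0$, and $e_0w=\mu e_0$, where
$$\mu=y\prod_{(k,a,b)\neq(1,0,0)}y_{kab}^{p-1}\ \notin\ y^2B.$$

b) If $z$ lies in the non-unital $K$-algebra generated by $N,Y_1,\ldots,Y_{m-1}$, then $\det(1+tz)^p=1$ and $z^n=0$.
\end{lemma}
\begin{proof}
a) The initial factor $N^s$ annihilates every basis vector except $e_0$. Further,
$$e_0N^aY_kN^b=\sum_{c\geq b}y_{kac}f_{c-b},$$
so $e_0w_{kab}=y_{kab}e_0$. The monomial $\mu$ is non-zero and has degree one in $y$.

b) Modulo $\mathfrak n$ the generators are strictly triangular in the given order of the basis. Hence $\sigma_j(z)\in\mathfrak n$ for $j\geq1$, and the first equality follows. The $p$-th power of the characteristic polynomial of $z$ is $t^{p(2s+1)}$. So $z^{p(2s+1)}=0$ by the Cayley--Hamilton theorem.
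\end{proof}

By the lemma, the $m$ operators generate an algebra with the identity $x^n=0$ in which $w\neq0$.

Next we form $m$ block diagonal $n\times n$ matrices over $B$. The first block is the tuple $(N,Y_1,\ldots,Y_{m-1})$. The next $p-1$ blocks are the same tuple with $y$ replaced by zero. The remaining block is zero. Evaluation at these matrices is a homomorphism $\psi$ from the algebra $A$ of $GL(n)$-invariants to $B$.

By Donkin's theorem~\cite{Donkin}, $A$ is generated by the $\sigma_j(z)$, where $j\geq1$ and $z$ is a non-empty word. Modulo $y$ the first $p$ blocks coincide. So Lemma~\ref{word}\,b) shows that $\psi(\sigma_j(z))\in yB$. It follows that
$$\psi(A_+)\subseteq yB,\qquad\psi(A_+^2)\subseteq y^2B.$$
By Lemma~\ref{word}\,a), the trace of $w$ is $\mu$ on the first block and zero on the others. Thus $\psi(\tr w)=\mu\notin y^2B$, and $\tr(w)$ is indecomposable.

Finally, let $G$ be symplectic, orthogonal or special orthogonal on a space $V$ of dimension $2n$ or $2n+1$. Choose two totally isotropic subspaces $U,U'$ of dimension $n$ in duality. They give an embedding $GL(U)\subseteq G$. Extend endomorphisms of $U$ by zero on $U'\oplus(U\oplus U')^\perp$. Restriction to tuples of such endomorphisms is a graded homomorphism from $G$-invariants to $GL(U)$-invariants, and it takes $\tr(w)$ to $\tr(w)$. So $\tr(w)$ is indecomposable for $G$ as well. This proves part b).

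\section{An example}\label{example}

Consider $m$ bilinear forms in $n$ variables. Thus $\R=(K^{n\times n})^m$, and $SL(n)$ acts by $Z\mapsto gZg^T$. This is a zigzag-quiver with one pair of vertices and $m$ arrows. The case $n=2$ is treated in~\cite[Section~7]{LZ}.

\begin{prop}
In any characteristic, $\beta(K[\R]^{SL(n)})\leq mn^4$. If $p>0$, $m\geq3$ and $e=\lfloor n/2\rfloor\geq3p$, then
$$\beta(K[\R]^{SL(n)})>\frac{(m-2)\,e^3}{250\,p^2}.$$
\end{prop}
\begin{proof}
The upper bound is Corollary~\ref{corDP} with $l=1$ and $d\leq mn^2$.

For the lower bound, let $X_1,\ldots,X_{m-1}$ be matrices of size $e$, and put
$$Z_0=\begin{pmatrix}0&1&0\\0&0&0\\0&0&1\end{pmatrix},\qquad Z_k=\begin{pmatrix}0&X_k&0\\0&0&0\\0&0&0\end{pmatrix}.$$
The diagonal blocks have sizes $e,e,1$, and the last row and column are omitted when $n$ is even. The element $\operatorname{diag}(g,(g^{-1})^T,1)$ of $SL(n)$ fixes $Z_0$ and conjugates every $X_k$ by $g$. So this substitution defines a homomorphism $\rho$ from the semi-invariants to the $GL(e)$-invariants of $X_1,\ldots,X_{m-1}$. It does not raise degrees.

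Fix $c\in K$ with $c\neq0,-1$. For square matrices $A_k$ of a common size, $\rho$ takes the semi-invariant
$$\det\Big((Z_0+cZ_0^T)\otimes1-\sum_kZ_k\otimes A_k\Big)$$
to a non-zero multiple of $\det(1-\sum_kX_k\otimes A_k)$.

Let $w$ be the word of Theorem~\ref{lower}\,b) for $m-1$ matrices of size $e$. Take $A_k$ of size $|w|$, with the entry $t$ in position $(j,j+1)$ whenever the $j$-th letter of $w$ is $X_k$, and zeros elsewhere; here indices are read modulo $|w|$. The last determinant becomes $\det(1-t^{|w|}w)$. Since $K$ is infinite, $\tr(w)$ lies in the image of $\rho$. If the semi-invariants were generated in degrees less than $|w|$, then $\tr(w)$ would be decomposable, contrary to Theorem~\ref{lower}\,b).
\end{proof}

\end{document}
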